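\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\fhw}{\mathsf{fhw}}
\newcommand{\adw}{\mathsf{adw}}
\newcommand{\subw}{\mathsf{subw}}
\newcommand{\adwlift}{\adw^{\mathrm{lift}}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\lad}{\mathsf{lad}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\disp}{\mathfrak{B}}
\newcommand{\grr}{\mathfrak{R}}
\newcommand{\rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\cH}{\mathcal{H}}

\title{Cut Metrics and Sharp Bounds for Submodular Width}
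\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under several structural conditions, submodular width is known to be within a
logarithmic factor of generalised hypertree width. We determine the correct
factor. For hypergraphs of bounded gauge-routing ratio or bounded incidence
degeneracy,
\[
\subw(H)\in\Omega\left(\frac{\ghw(H)}{\sqrt{\log \ghw(H)}}\right),
\]
and this is optimal already for degree $2$. Without any condition on $H$ we show
that $\subw(H)\in O(\adw(H)\sqrt{\log\adw(H)})$, where $\adw$ is adaptive
width. This replaces a quartic bound of Marx and is optimal as well. Finally,
fractional hypertree width is near-linear in adaptive width whenever the
incidence graph has no long ladder. On all such classes, which include those
with bounded intersections, conjunctive query evaluation is fixed-parameter
tractable exactly when it is in polynomial time, assuming
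$\mathsf{FPT}\neq\mathsf{W}[1]$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

\paragraph{Context}
The complexity of evaluating a conjunctive query (CQ) is governed by width
measures of its hypergraph. Four of them form the chain
\[
\adw(H)\le\subw(H)\le\fhw(H)\le\ghw(H).
\]
Bounded generalised or fractional hypertree width ($\ghw$, $\fhw$) gives
polynomial-time algorithms~\cite{GLS,AGG,GM}. Bounded submodular width ($\subw$)
characterises fixed-parameter tractability~\cite{Marx13}, and adaptive width
($\adw$) is its restriction to modular functions~\cite{Marx11}. Marx showed that
$\subw(H)\in O(\adw(H)^4)$~\cite{Marx13}, and that $\fhw$ is not bounded by any
function of $\adw$~\cite{Marx11}. Reversing the whole chain therefore needs some
hypothesis on $H$.

Lanzinger~\cite{Cuts} obtained such a reversal by describing submodular width
through cuts of the edge set. He introduced the \emph{gauge-routing ratio}
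$\grr(H)$ and proved
\begin{equation}\label{eq:old}
\subw(H)\in\Omega\left(\frac{1}{\grr(H)}\cdot\frac{\ghw(H)}{\log\ghw(H)}\right).
\end{equation}
The ratio is bounded for hypergraphs of degree $2$, and more generally under
bounded edge excess or private intersections. In later work~\cite{Sparse},
building on Korchemna et al.~\cite{KLSSX}, he showed for $\adw(H)\ge2$ that
\begin{equation}\label{eq:old2}
\fhw(H)\in O\bigl(\min\{\dg(H),\log 2\alpha(H)\}\cdot\adw(H)\log\adw(H)\bigr).
\end{equation}
Here $\dg(H)$ is the degeneracy of the incidence graph and $\alpha(H)$ is the
independence number of the primal graph. In the other direction, Lanzinger, Merkl
and Suciu~\cite{LMS} gave a graph with $\adw=6$ and $\subw=19/3$.

These results raise three questions. Is the logarithm in \eqref{eq:old} and
\eqref{eq:old2} necessary? How far apart can $\adw$ and $\subw$ be? And what must
a hypergraph contain for $\fhw$ to be much larger than $\subw$?

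\paragraph{Contribution}
We settle the first two questions up to constant factors. Throughout, write
\[
L(a):=a\sqrt{\log(2a)}\qquad(a\ge1).
\]

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that every hypergraph $H$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $\subw(H)\le C\cdot L(\adw(H))$,
\item $\ghw(H)\le C\cdot\dg(H)\cdot L(\adw(H))$,
\item $\fhw(H)\le C\cdot\log(2\alpha(H))\cdot L(\adw(H))$, and
\item if two distinct edges of $H$ intersect, so that $\grr(H)$ is defined, then
\[
\subw(H)\ge\frac{1}{C\,\grr(H)}\cdot\frac{\ghw(H)}{\sqrt{\log(2\,\ghw(H))}}.
\]
\end{enumerate}
\end{theorem}

Part (d) improves \eqref{eq:old}, parts (b) and (c) improve \eqref{eq:old2}, and
part (a) improves Marx's quartic bound. The square root of the logarithm cannot
be removed.

\begin{theorem}\label{thm:tight}
There is a constant $c>0$ such that for all integers $n\ge2$ and $p\ge1$ there
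exist
\begin{enumerate}[label=(\alph*)]
\item a hypergraph $H_{n,p}$ of degree $2p$ with
$\subw(H_{n,p})\le 6\cdot 2^n/n$ and $\ghw(H_{n,p})\ge c\,p\,2^n/\sqrt n$;
\item a hypergraph $G_n$ of degree $2$ with
$\adw(G_n)\le 3\cdot 2^n/n$ and $\subw(G_n)\ge c\,2^n/\sqrt n$.
\end{enumerate}
\end{theorem}

Note that $L(6\cdot2^n/n)\in O(2^n/\sqrt n)$. Hence $G_n$ shows that
Theorem~\ref{thm:main}(a) is optimal, and in particular that $\subw/\adw$ is
unbounded. Since $\dg(H_{n,p})\le2p$, part (b) is optimal in the degeneracy and
the width simultaneously, even with $\subw$ in place of $\adw$. Hypergraphs of
degree $2$ have $\grr\le1$~\cite{Cuts}, so $H_{n,1}$ shows that the dependence on
$\ghw$ in (d) is optimal.

For the third question, a \emph{ladder} of length $h$ in $H$ consists of vertices
$v_1,\dots,v_h$ and edges $e_1,\dots,e_h$ such that $v_i\in e_j$ if and only if
$i\le j$. Let $\lad(H)$ be the greatest length of a ladder in $H$.

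\begin{theorem}\label{thm:ladder}
There is a universal constant $C$ such that every hypergraph $H$ satisfies
\[
\fhw(H)\le C\cdot\lad(H)\cdot\adw(H)\,\log^{3/2}(2\,\adw(H)).
\]
\end{theorem}

So a class of bounded $\subw$ and unbounded $\fhw$ must contain arbitrarily long
ladders. Excluding ladders is a weak requirement. If any $p$ distinct edges have
at most $q$ common vertices, then $\lad(H)<p+q$. This covers bounded rank,
bounded degree, bounded incidence degeneracy, and the bounded
(multi-)intersection properties of~\cite{GLPR}. For example, hypergraphs in which
any two edges share at most one vertex have $\lad\le2$, while $\dg$ and $\alpha$
are both unbounded on them. We deduce that polynomial-time and fixed-parameter
tractability coincide whenever $\lad$ is bounded (Theorem~\ref{thm:complexity}).
This extends the dichotomies for bounded rank~\cite{Grohe}, degree
$2$~\cite{Deg2} and bounded incidence degeneracy~\cite{Sparse}. We do not know
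whether the exponent $3/2$ is optimal.

The logarithms in \eqref{eq:old} and \eqref{eq:old2} come from multicommodity
flows and the dual rounding of general metrics. As in~\cite{Sparse}, we start
with a minimax argument. We apply it to probability distributions on actual cuts,
so the resulting metric is an $\ell_1$ metric and the structure theorem of Arora,
Rao and Vazirani~\cite{ARV} applies. For graphs, that theorem was used for vertex
separators and treewidth by Feige, Hajiaghayi and Lee~\cite{FHL}, and together
with edge reweightings by Lau, Tung and Wang~\cite{LTW}. The roundings for
Theorem~\ref{thm:main} are versions of those of Marx~\cite{Marx13} and Korchemna
et al.~\cite{KLSSX}, which we prove in the form needed here. The rounding for
Theorem~\ref{thm:ladder} is new.

\paragraph{Organization}
Section~\ref{sec:prelims} fixes notation and states the results we import.
Section~\ref{sec:layouts} derives cheap fractional cuts from small adaptive
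width. Section~\ref{sec:recursion} assembles balanced cuts into tree
decompositions, and Section~\ref{sec:rounding} supplies the rounding between
these two steps. Theorems~\ref{thm:main} and~\ref{thm:ladder} are proved in
Section~\ref{sec:connect}, and Theorem~\ref{thm:tight} in
Section~\ref{sec:cubes}. Section~\ref{sec:consequences} treats CQ evaluation and
Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base $2$. For a nonnegative function $x$ on a finite set we
write $x(A):=\sum_{i\in A}x(i)$, and $|x|$ for its total weight.

\paragraph{Hypergraphs \& Covers}
A hypergraph $H=(V,E)$ is finite, has at least one edge, and has neither empty
edges nor isolated vertices. Let $\Inc(v):=\{e\in E\mid v\in e\}$. The
\emph{degree} of $H$ is $\max_v|\Inc(v)|$. Two distinct vertices are
\emph{neighbours} if they share an edge, and $\alpha(H)$ is the largest size of a
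set containing no two neighbours. The \emph{incidence graph} joins each $v\in V$
to each $e\in\Inc(v)$. Its degeneracy $\dg(H)$ is the least $\Delta$ such that
every nonempty subgraph has a node of degree at most $\Delta$. It is at most the
degree of $H$.

For $x:E\to\rpos$ put $\hat x(v):=x(\Inc(v))$. A \emph{fractional independent
set} is a function $\mu:V\to\rpos$ with $\mu(e)\le1$ for all $e\in E$. For
$s:V\to\rpos$, LP duality gives
\begin{equation}\label{eq:dual}
\rho^*(s):=\min\{|x| \mid \hat x\ge s\}=\max_\mu\sum_{v\in V}\mu(v)s(v),
\end{equation}
where $\mu$ ranges over the fractional independent sets. For $S\subseteq V$ let
$\rho^*(S):=\rho^*(\mathbf 1_S)$, and let $\rho(S)$ be the least number of edges
whose union contains $S$.

\paragraph{Tree decompositions}
A tree decomposition $(T,B)$ assigns a bag $B(u)\subseteq V$ to each node of a
tree $T$, such that every edge lies in a bag and the bags containing any given
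vertex form a subtree. For $b:2^V\to\rpos$ let $\tau_b(H)$ be the minimum of
$\max_u b(B(u))$ over all tree decompositions. Then $\ghw=\tau_\rho$ and
$\fhw=\tau_{\rho^*}$. We call $b$ \emph{admissible} if it is monotone and
submodular, $b(\emptyset)=0$, and $b(e)\le1$ for all $e\in E$. Such a function
satisfies $b\le\rho^*$~\cite{Marx13}. The submodular width $\subw(H)$ is the
supremum of $\tau_b(H)$ over admissible $b$. The adaptive width $\adw(H)\ge1$ is
the supremum of $\tau_\mu(H)$ over fractional independent sets $\mu$.

\paragraph{Cuts \& Branch decompositions}
A \emph{cut} is a set $F\subseteq E$. Its \emph{boundary} $\partial F$ consists
of the vertices that lie both in an edge of $F$ and in an edge of $E\setminus F$.
A \emph{branch decomposition} is a subcubic tree with leaf set $E$, and each of
its tree edges displays a cut. For $q:2^E\to\rpos$ with $q(F)=q(E\setminus F)$,
let $\disp(q)$ be the minimum over branch decompositions of the largest $q$-value
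of a displayed cut. Following~\cite{Cuts}, let $\adwlift(H)$ be the supremum of
$\disp(\mu\circ\partial)$ over fractional independent sets $\mu$.

A probability distribution $\pi$ on $E$ is \emph{spread} if $\pi(e)\le1/2$ for
all $e$. A cut $F$ is \emph{$c$-balanced} for $\pi$ if $\pi(F)\ge c$ and
$\pi(E\setminus F)\ge c$.

\begin{proposition}[{Lanzinger~\cite[Sections~3 and~5.1]{Cuts}}]\label{prop:lift}
Every admissible $b$ satisfies $\disp(b\circ\partial)\le\tau_b(H)$. In particular
$\adwlift(H)\le\adw(H)$. Moreover, if $\pi$ is spread, then every branch
decomposition displays a $\frac13$-balanced cut.
\end{proposition}

\paragraph{Gauges}
The \emph{line graph} $M$ of $H$ has vertex set $E$ and joins distinct edges that
intersect. For $\omega:E(M)\to\rpos$, let $q_\omega(F)$ be the total weight of
the edges of $M$ between $F$ and $E\setminus F$. The \emph{load} of $\omega$ is
the largest total weight of the edges at one vertex of $M$. The \emph{gauge}
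$\gamma_H(q)$ is the infimum of all $t\ge0$ such that
$q\le t\cdot(b\circ\partial)$ for some admissible $b$. The gauge-routing ratio
$\grr(H)$ of~\cite{Cuts} is the supremum, over $\omega\neq0$, of
$\gamma_H(q_\omega)$ divided by the load of $\omega$.

\paragraph{Geometry}
We use the following case of the structure theorem.

\begin{proposition}[{Arora, Rao and Vazirani~\cite[Theorem~1]{ARV}}]\label{prop:arv}
There is a constant $c_1>0$ with the following property. Let $w_1,\dots,w_n$,
$n\ge2$, be unit vectors, not necessarily distinct. Suppose that the squared
distances $\|w_i-w_j\|^2$ satisfy the triangle inequality and have average at
least $4/5$ over all $(i,j)\in[n]^2$. Then there are $S,T\subseteq[n]$, each of
size at least $c_1n$, such that $\|w_i-w_j\|^2\ge4c_1/\sqrt{\log n}$ for all
$i\in S$ and $j\in T$.
\end{proposition}

We also need a standard consequence of the vertex-isoperimetric inequality for
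the cube graph $Q_n$ on $\{0,1\}^n$.

\begin{proposition}[Harper~\cite{Harper}]\label{prop:harper}
There is a constant $0<c_2\le1/6$ such that every $A\subseteq\{0,1\}^n$ with
$1/6\le|A|/2^n\le5/6$ has at least $c_22^n/\sqrt n$ neighbours outside $A$.
\end{proposition}

\section{Balanced Layouts from Cut Metrics}
\label{sec:layouts}

Our fractional version of a cut places the edges of $H$ on a line.

\begin{definition}[Layout]
A \emph{layout} is a function $f:E\to[0,1]$. For $v\in V$ let $I(v)$ be the
smallest closed interval containing $f(e)$ for all $e\in\Inc(v)$, and let
$\osc_f(v)$ be its length. Put $\cost(f):=\rho^*(\osc_f)$. The layout is
\emph{$c$-balanced} for $\pi$ if $f^{-1}(0)$ and $f^{-1}(1)$ both have $\pi$-mass
at least $c$. Its \emph{threshold cuts} are $F_t:=\{e\mid f(e)\le t\}$ for
$t\in[0,1)$.
\end{definition}

Every threshold cut of a $c$-balanced layout is $c$-balanced, and
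$v\in\partial F_t$ implies $t\in I(v)$ and $\osc_f(v)>0$.

\begin{theorem}\label{thm:layout}
There are universal constants $0<c_0\le1/2$ and $C_0\ge1$ such that the following
holds. Let $H$ be a hypergraph, let $a\ge\max\{1,\adwlift(H)\}$, and let $\pi$ be
spread. Then some layout $f$ is $c_0$-balanced for $\pi$ and has
$\cost(f)\le C_0L(a)$.
\end{theorem}

Applying Proposition~\ref{prop:arv} to all of $E$ would lose a factor that
depends on $|E|$. We therefore first pass to a net whose size depends only on
$a$.

\begin{proof}
Fix a constant $0<\eta\le1/100$ with $9\eta\sqrt{\log(400/\eta)}\le c_1$, and put
$r:=\eta/\sqrt{\log(2a)}\le1/100$. We find a layout of cost at most
$a/r=L(a)/\eta$ that is balanced with $c_0:=\min\{1/20,\,0.9c_1\}$.

\smallskip\noindent\emph{Step 1: a random cut.}
By Proposition~\ref{prop:lift}, for every fractional independent set $\mu$ some
$\frac13$-balanced cut $F$ has $\mu(\partial F)\le a$. The fractional independent
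sets form a polytope. By the minimax theorem there is a random $\frac13$-balanced
cut $\mathbf F$ with $\mathbb E\,\mu(\partial\mathbf F)\le a$ for all $\mu$.
Define
\[
s(v):=\Pr[v\in\partial\mathbf F],\qquad
d(e,e'):=\mathbb E\,\bigl|\mathbf 1_{\mathbf F}(e)-\mathbf 1_{\mathbf F}(e')\bigr|.
\]
By \eqref{eq:dual} there is $x:E\to\rpos$ with $\hat x\ge s$ and $|x|\le a$. It
therefore suffices to find a $c_0$-balanced layout with $\osc_f\le s/r$. The
function $d$ is a pseudometric bounded by $1$, and
\begin{equation}\label{eq:d}
d(e,e')\le s(v)\quad\text{if }v\in e\cap e',\qquad\qquad
\sum_{e,e'}\pi(e)\pi(e')\,d(e,e')\ge2\cdot\tfrac13\cdot\tfrac23=\tfrac49 .
\end{equation}
Let $w_e$ be the vector with one coordinate per cut $F$, equal to
$\sqrt{\Pr[\mathbf F=F]}$ if $e\in F$ and to its negative otherwise. These are
unit vectors, and $\|w_e-w_{e'}\|^2=4d(e,e')$.

\smallskip\noindent\emph{Step 2: a small net.}
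Call a vertex $v$ \emph{light} if $s(v)\le r$. A \emph{walk} is a sequence
$e_0,v_1,e_1,\dots,v_p,e_p$ in which each $v_i\in e_{i-1}\cap e_i$ is light. Its
length is $\sum_is(v_i)$. Let $D(e,e')\in[0,\infty]$ be the least length of a
walk from $e$ to $e'$. By \eqref{eq:d} we have $d\le D$. Being at finite
$D$-distance partitions $E$ into \emph{classes}. A class is \emph{small} if its
$D$-diameter is at most $2r$, and \emph{large} otherwise.

We claim that for $e$ in a large class, the ball $\{g\mid D(e,g)\le2r\}$ has
$x$-weight at least $r/2$. The class contains some $e'$ with $D(e,e')>r$. Among
the shortest walks from $e$ to $e'$ take one with the fewest vertices. No edge
contains both $v_i$ and $v_j$ with $j\ge i+2$, since it would provide a shortcut.
Thus each edge contains $v_i$ for at most two indices $i$. As the $v_i$ are
light, there is an index $j$ with $r<\sum_{i\le j}s(v_i)\le2r$. The edges
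containing one of $v_1,\dots,v_j$ lie in the ball, and their $x$-weight is at
least $\frac12\sum_{i\le j}\hat x(v_i)\ge r/2$. This proves the claim.

Let $N$ be a maximal set of edges from large classes with pairwise $D$-distances
greater than $4r$. The balls of radius $2r$ around its members are disjoint, so
$m:=|N|\le2a/r$. For each $e$ in a large class choose $\varphi(e)\in N$ with
$D(e,\varphi(e))\le4r$.

\smallskip\noindent\emph{Step 3: the small classes have total mass at least
$1/20$.}
If a small class has mass $\theta$, then \eqref{eq:d} gives
$4/9\le1-\theta^2+2r\theta^2$, so $\theta\le4/5$. Hence some union $X$ of small
classes has mass between $1/20$ and $4/5$: take one class of mass at least $1/20$
if there is one, and otherwise add classes until the mass reaches $1/20$. Let $f$
be $0$ on $X$ and $1$ elsewhere. All edges containing a light vertex $v$ lie in
one class, so $\osc_f(v)=0$. Every other vertex has $\osc_f(v)\le1\le s(v)/r$.

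\smallskip\noindent\emph{Step 4: the small classes have total mass less than
$1/20$.}
For $g\in N$ put $\pi'(g):=\pi(\varphi^{-1}(g))$ and
$n_g:=\lfloor100m\,\pi'(g)\rfloor$. Form a list with $n_g$ copies of $w_g$ for
each $g\in N$. Its length $n$ satisfies $94m\le n\le100m$. Rounding down discards
mass at most $1/100$, so
\[
\sum_{g,g'\in N}\frac{n_gn_{g'}}{n^2}\,d(g,g')
\ge\sum_{g,g'\in N}\pi'(g)\pi'(g')\,d(g,g')-\frac2{100}
\ge\frac49-\frac1{10}-8r-\frac2{100}\ge\frac15 .
\]
Thus Proposition~\ref{prop:arv} applies to the list and gives sets $S$ and $T$.
Let $X$ be the set of edges $e$ in large classes such that $\varphi(e)$ has a
copy in $S$. Define $Y$ from $T$ in the same way. Then
$\pi(X)\ge|S|/(100m)\ge0.9c_1$, and likewise $\pi(Y)\ge0.9c_1$. From
$n\le200a/r\le(100/\eta)(2a)^2$ we get $\log n\le\log(400/\eta)\log(2a)$. By the
choice of $\eta$,
\[
d(X,Y)\ge\frac{c_1}{\sqrt{\log n}}-8r\ge r .
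\]
The layout $f(e):=\min\{1,d(e,X)/r\}$ is $0$ on $X$ and $1$ on $Y$, and
\eqref{eq:d} gives $\osc_f\le s/r$.
\end{proof}

\section{From Balanced Cuts to Tree Decompositions}
\label{sec:recursion}

Decompositions are built from balanced separators by a classical recursion, used
for hypergraph widths in~\cite{AGG,Marx13,KLSSX,Sparse}. We isolate the property
of a cost function that it needs, so that one proof serves all our widths.

\begin{definition}[Local cost]
A function $\beta:2^V\to\rpos$ is a \emph{local cost} if it is monotone and
subadditive, $\beta(\emptyset)=0$, $\beta(e)\le1$ for all $e\in E$, and for every
$W\subseteq V$ there is $y:E\to[0,1]$ with $|y|=\beta(W)$ and
\begin{equation}\label{eq:local}
\beta\Bigl(\bigl(W\cap\textstyle\bigcup F\bigr)\cup\partial F\Bigr)
\le y(F)+\beta(\partial F)\qquad\forall F\subseteq E .
\end{equation}
\end{definition}

Both $\rho$ and $\rho^*$ are local costs. To see \eqref{eq:local}, let $y$ be an
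optimal cover of $W$, and note that $\Inc(v)\subseteq F$ for every
$v\in\bigcup F\setminus\partial F$.

\begin{lemma}\label{lem:recursion}
Let $\beta$ be a local cost, $0<c\le1/2$ and $w\ge0$. Suppose that every spread
distribution has a $c$-balanced cut $F$ with $\beta(\partial F)\le w$. Then
$\tau_\beta(H)\le2K$, where $K:=2+(w+1)/c$.
\end{lemma}

\begin{proof}
We show by induction on $|A|$ that if $\emptyset\ne A\subseteq E$ and
$\beta(\partial A)\le K$, then $(\bigcup A,A)$ has a tree decomposition whose
bags have cost at most $2K$, one of which contains $\partial A$. The case $A=E$
is the lemma. For $A=\{e\}$ use the single bag $e$.

For $|A|\ge2$ we first partition $A$ into nonempty sets $A_1,A_2$ with
$\beta(\partial A_i)\le K$. If $\beta(\partial A)\le K-1$, take $A_1=\{e\}$ for
any $e\in A$. Both boundaries then lie in $\partial A\cup e$. Otherwise take $y$
as in \eqref{eq:local} for $W=\partial A$. Since $|y|>K-1\ge2$, the distribution
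$y/|y|$ is spread. Let $F$ be the cut provided for it, and put $A_1:=A\cap F$ and
$A_2:=A\setminus F$. Then
$\partial A_1\subseteq(\partial A\cap\bigcup F)\cup\partial F$, and so
\[
\beta(\partial A_1)\le(1-c)K+w\le K-1 .
\]
The same holds for $A_2$, using $E\setminus F$. As $\beta(\partial A)>K-1$,
neither set equals $A$, so both are nonempty.

Take the decompositions for $A_1$ and $A_2$, and join their distinguished bags to
a new bag $\partial A_1\cup\partial A_2$. It contains $\partial A$ and has cost
at most $2K$. A vertex in both $\bigcup A_1$ and $\bigcup A_2$ lies in
$\partial A_1\cap\partial A_2$. In particular a vertex of the new bag that lies
in $\bigcup A_i$ belongs to $\partial A_i$. Hence the result is a tree
decomposition.
\end{proof}

For submodular functions we use the monotone closure of the function $b^*$ of
Marx~\cite{Marx13}. Let $b$ be admissible and write
$b(v\mid U):=b(U\cup\{v\})-b(U)$. For a linearly ordered set $Z\subseteq V$
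define
\[
\mu_Z(v):=b\bigl(v\bigm|\{u\in Z\mid u\text{ is a neighbour of }v\text{ and precedes }v\}\bigr)
\qquad(v\in Z),
\]
and $\mu_Z(v):=0$ for $v\notin Z$. Let $b^\circ(W)$ be the minimum of $|\mu_Z|$
over all ordered sets $Z\supseteq W$.

\begin{lemma}\label{lem:bcirc}
Each $\mu_Z$ is a fractional independent set. Moreover, $b^\circ$ is a local cost
and $b\le b^\circ$.
\end{lemma}

\begin{proof}
By submodularity, $b(v\mid U)$ does not increase when $U$ grows. The vertices of
an edge $e$ are pairwise neighbours. So for $v\in e\cap Z$, the value $\mu_Z(v)$
is at most the marginal of $v$ over its predecessors in $e\cap Z$. These
marginals sum to $b(e\cap Z)\le1$. This proves the first statement, and $Z=e$
gives $b^\circ(e)\le1$. Similarly, $\mu_Z(v)$ is at least the marginal of $v$
over all its predecessors in $Z$. Hence $|\mu_Z|\ge b(Z)$ and $b^\circ\ge b$.
Clearly $b^\circ$ is monotone and $b^\circ(\emptyset)=0$.

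Given ordered sets $Z'$ and $Z$, list $Z'$ first and then $Z\setminus Z'$, each
in its own order. The vertices of $Z'$ keep their values. Each
$v\in Z\setminus Z'$ keeps all its preceding neighbours, so its value is at most
$\mu_Z(v)$. This proves subadditivity.

For \eqref{eq:local}, let $Z$ be optimal for $W$. Assign each $v\in Z$ to an edge
containing it, and let $y(e)$ be the total $\mu_Z$-weight assigned to $e$. Then
$y(e)\le1$ and $|y|=b^\circ(W)$. Given $F$, let $Z'$ be optimal for $\partial F$.
List $Z'$ first and then $Z'':=(Z\cap\bigcup F)\setminus Z'$ in the order of $Z$.
A vertex $v\in Z''$ has $\Inc(v)\subseteq F$. Therefore it is assigned to an edge
of $F$, and all its neighbours lie in $\bigcup F$. So it keeps all its preceding
neighbours from $Z$. The value of the list is thus at most
$b^\circ(\partial F)+\mu_Z(Z'')\le b^\circ(\partial F)+y(F)$.
\end{proof}

\section{Rounding Layouts}
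\label{sec:rounding}

It remains to turn a cheap layout into a cut with a cheap boundary. The first two
roundings restate results of Korchemna et al.~\cite{KLSSX} for layouts. Their
proofs are in Appendix~\ref{app:rounding}.

\begin{lemma}\label{lem:round-dg}
Every layout $f$ has a threshold cut with
$\rho(\partial F_t)\le6\,\dg(H)\cost(f)$.
\end{lemma}

\begin{lemma}\label{lem:round-alpha}
If a layout $f$ is $c$-balanced for $\pi$, where $c>0$, then some $c$-balanced
cut $F$ has $\rho^*(\partial F)\le(4+4\ln(2\alpha(H)))\cost(f)$.
\end{lemma}

\subsection{Nested Intervals}

For the other two roundings we enlarge the intervals $I(v)$ so that they nest,
using the ``one-third trick'' from harmonic analysis. Let $R_0:=[0,4)$ and
$R_1:=[-\frac83,\frac43)$. An \emph{$R_i$-dyadic interval} is a half-open
interval obtained from $R_i$ by halving zero or more times. Two $R_i$-dyadic
intervals are nested or disjoint.

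\begin{lemma}\label{lem:third}
Every closed interval $I\subseteq[0,1]$ of positive length lies in an
$R_0$-dyadic or $R_1$-dyadic interval $J$ with $|J|\le6|I|$.
\end{lemma}

\begin{proof}
Let $\ell$ be the power of two with $3|I|<\ell\le6|I|$, so $\ell\le4$. The
integer $8/\ell$ is not divisible by $3$. Hence the grids $\ell\mathbb Z$ and
$-\frac83+\ell\mathbb Z$ are at distance $\ell/3>|I|$, and $I$ misses one of
them. It lies in a cell of that grid, and this cell is dyadic because
$[0,1]\subseteq R_0\cap R_1$.
\end{proof}

Given a layout $f$, fix such an interval $J(v)\supseteq I(v)$ for each $v$ with
$\osc_f(v)>0$. Partition these vertices into $U_0$ and $U_1$ so that $J(v)$ is
$R_i$-dyadic for $v\in U_i$. Then
\begin{equation}\label{eq:St}
\partial F_t\subseteq S^0_t\cup S^1_t,\qquad\text{where }
S^i_t:=\{v\in U_i\mid t\in J(v)\}.
\end{equation}

\subsection{Submodular Costs}

The next lemma corresponds to the rounding of fractional separators
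in~\cite{Marx13}. Nested intervals allow a short proof.

\begin{lemma}\label{lem:round-sub}
For every admissible $b$, every layout $f$ has a threshold cut with
$b^\circ(\partial F_t)\le12\cost(f)$.
\end{lemma}

\begin{proof}
Order $U_i$ by nonincreasing $|J(v)|$, and let $\mu:=\mu_{U_i}$. If $u$ precedes
$v$ and both lie in an edge $e$, then $f(e)\in J(u)\cap J(v)$, so
$J(u)\supseteq J(v)$. Thus $S^i_t$ contains all preceding neighbours of its
members, and the induced order gives $b^\circ(S^i_t)\le\mu(S^i_t)$. By
Lemma~\ref{lem:bcirc} and \eqref{eq:dual},
\[
\int_0^1 b^\circ(S^i_t)\,dt\le\sum_{v\in U_i}\mu(v)|J(v)|
\le6\sum_{v}\mu(v)\osc_f(v)\le6\cost(f).
\]
The claim follows from \eqref{eq:St}, since $b^\circ$ is monotone and
subadditive.
\end{proof}

\subsection{Fractional Covers without Long Ladders}

For most $t$, the vertices $v\in S^i_t$ with a fixed value of $|J(v)|$ have a
cheap cover. The difficulty is that the number of these scales is unbounded, and
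one edge may be charged at all of them. We show that, without long ladders, an
average edge is charged at few scales.

\begin{lemma}\label{lem:round-ladder}
There is a universal constant $C$ such that every layout $f$ with
$\cost(f)\le k$, where $k\ge1$, has a threshold cut with
$\rho^*(\partial F_t)\le C\,\lad(H)\,k\log(2k)$.
\end{lemma}

\begin{proof}
Put $h:=\lad(H)$, $\kappa:=6k$, $m:=\lceil200\kappa\log\kappa\rceil$ and $N:=hm$.
Since $\kappa\ge6$, we have $7+\log(3m)\le9\log\kappa$, and hence
\begin{equation}\label{eq:m}
16\kappa\,(7+\log(3m))\le m .
\end{equation}
Fix one of the two systems, and write $R$, $U$, $S_t$ for $R_i$, $U_i$, $S^i_t$.
We show that $\rho^*(S_t)\le N$ for all $t$ outside a set of measure at most
$3/8$. By \eqref{eq:St}, some $t\in[0,1)$ then has $\rho^*(\partial F_t)\le2N$,
as required. We may assume $U\neq\emptyset$.

Choose $x:E\to\rpos$ with $|x|\le\kappa$ and $\hat x\ge6\osc_f$. Then
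$\hat x(v)\ge|J(v)|$ for $v\in U$. Call a dyadic interval $J$ \emph{dense} if
$x(f^{-1}(J))>8\kappa|J|$. The maximal dense intervals are disjoint, so the union
of all dense intervals has measure at most $1/8$. Call $J$ \emph{good} if
$|J|\ge\min_{v\in U}|J(v)|$ and no dyadic interval $J'\supseteq J$ is dense.
There are finitely many good intervals.

\smallskip\noindent\emph{Pivots.}
Process the good intervals in order of nonincreasing length. For the current
interval $J$ start with $A_J:=\emptyset$, and repeat the following step as long
as it applies.
\begin{quote}
If fewer than $N$ of the pivots $u$ chosen so far have $J(u)\supseteq J$, and
some $v\in U$ has $J(v)=J$ and $x(\Inc(v)\setminus A_J)\ge|J|/2$, then declare
$v$ a \emph{pivot} and add $\Inc(v)$ to $A_J$.
\end{quote}
The \emph{rank} of a pivot $v$ is the number of pivots $u$ with
$J(u)\supseteq J(v)$ chosen up to and including $v$. Ranks lie in $[N]$. If
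$J(u)\supseteq J(v)$ and $u$ was chosen before $v$, then $u$ has smaller rank.
In particular, distinct pivots of equal rank have disjoint intervals. Let
$\Lambda:=\sum_Jx(A_J)$, where the sum is over the good intervals.

\medskip\noindent\textbf{Claim.} $\Lambda\le N/16$.

\medskip
We first finish the proof using the claim. Each pivot $u$ adds at least
$|J(u)|/2$ to $\Lambda$, so $\sum_u|J(u)|\le N/8$. Hence the set of $t$ that lie
in the intervals of at least $N$ pivots has measure at most $1/8$. Define
\[
y_t(e):=\sum_{J\text{ good}:\ t\in J,\ e\in A_J}\frac{2x(e)}{|J|}.
\]
Then $\int_R|y_t|\,dt=2\Lambda\le N/8$, so $|y_t|>N$ holds on a set of measure at
most $1/8$. Let $t$ avoid these two sets and all dense intervals, and let
$v\in S_t$. Then $J:=J(v)$ is good, and its processing did not stop because of
the limit of $N$ pivots. So $x(\Inc(v)\setminus A_J)<|J|/2$, which gives
$x(\Inc(v)\cap A_J)\ge|J|/2$ and $\hat y_t(v)\ge1$. Therefore
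$\rho^*(S_t)\le|y_t|\le N$.

\medskip\noindent\emph{Proof of Claim.}
Let $\sigma=(u_1,\dots,u_r)$, $r\ge1$, be a sequence of pivots lying in a common
edge. Put $P_0:=R$. For $j\ge1$ let $P_j$ be the smallest good interval that
contains $f(g)$ for every edge $g\supseteq\{u_1,\dots,u_j\}$. It exists, depends
only on $u_1,\dots,u_j$, and satisfies $P_j\subseteq J(u_j)$. Call $\sigma$ a
\emph{chain} if $J(u_{j+1})\subsetneq P_j$ for $1\le j<r$. For a chain put
\[
P(\sigma):=P_r,\qquad G(\sigma):=\prod_{j=1}^r\frac{|J(u_j)|}{|P_j|}.
\]

\emph{Chains have length at most $h$.}
For $1\le j<r$, the minimality of $P_j$ gives an edge
$e_j\supseteq\{u_1,\dots,u_j\}$ with $f(e_j)\notin J(u_{j+1})$. The intervals of
$u_{j+1},\dots,u_r$ all lie in $J(u_{j+1})$, so $e_j$ contains none of these
vertices. Together with an edge $e_r$ containing all of $\sigma$, we obtain a
ladder of length $r$.

\emph{Counting chains.}
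Ranks increase strictly along a chain, so at most
$\sum_{r=1}^h\binom Nr\le(3m)^h$ sequences of ranks occur. Fix one of them. Given
$u_1,\dots,u_{j-1}$, the candidates for $u_j$ have disjoint intervals inside
$P_{j-1}$. Summing over $u_r$, then over $u_{r-1}$, and so on, we find that the
chains with this rank sequence satisfy
\[
\sum_\sigma\frac{G(\sigma)\,|P(\sigma)|}{4}
=\sum_\sigma\prod_{j=1}^r\frac{|J(u_j)|}{|P_{j-1}|}\le1 .
\]
Summing over the rank sequences gives
\begin{equation}\label{eq:kraft}
\sum_{\sigma\text{ chain}}G(\sigma)\,|P(\sigma)|\le4\,(3m)^h .
\end{equation}

\emph{The chain of an edge.}
For $e\in E$ let $\mathcal J(e):=\{J(u)\mid u\in e\text{ is a pivot}\}$. This is
the set of good $J$ with $e\in A_J$, so $\Lambda=\sum_ex(e)|\mathcal J(e)|$. All
intervals in $\mathcal J(e)$ contain $f(e)$. If $\mathcal J(e)\neq\emptyset$,
build a chain $\sigma(e)$ from pivots in $e$ as follows. Let $u_1$ have the
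longest interval. Given $u_1,\dots,u_j$, let $u_{j+1}$ have the longest interval
that is strictly contained in $P_j$, and stop if there is none.

Each $P_j$ contains $f(e)$, so it is comparable with every member of
$\mathcal J(e)$. Let $J\in\mathcal J(e)$, and let $j$ be the last index with
$J\subseteq J(u_j)$. Then $J\supseteq P_j$, since otherwise $u_{j+1}$ would exist
and satisfy $J\subseteq J(u_{j+1})$. There are exactly $1+\log(|J(u_j)|/|P_j|)$
dyadic intervals $J$ with $P_j\subseteq J\subseteq J(u_j)$. Put $B:=32(3m)^h$.
Using $\log z\le z$, we get
\[
|\mathcal J(e)|\le h+\log G(\sigma(e))\le h+\log B+\frac{G(\sigma(e))}{B}.
\]
The edges $e$ with $\sigma(e)=\sigma$ have $f(e)\in P(\sigma)$. This interval is
good, so their total $x$-weight is at most $8\kappa|P(\sigma)|$. By
\eqref{eq:kraft}, $\sum_ex(e)G(\sigma(e))\le\kappa B$. Hence, by \eqref{eq:m},
\[
\Lambda\le\kappa\,(h+\log B+1)\le\kappa h\,(7+\log(3m))\le N/16 .
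\qedhere
\]
\end{proof}

\section{Connecting the Four Widths}
\label{sec:connect}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)--(c) and Theorem~\ref{thm:ladder}]
Let $a:=\adw(H)$ and $k:=C_0L(a)$. By Proposition~\ref{prop:lift} and
Theorem~\ref{thm:layout}, every spread distribution has a $c_0$-balanced layout
of cost at most $k$. It therefore has a $c_0$-balanced cut $F$ with
$\beta(\partial F)\le w$ in each of the following cases.
\begin{center}
\begin{tabular}{lll}
local cost $\beta$ & bound $w$ & by\\ \hline
$b^\circ$, for admissible $b$ & $12k$ & Lemma~\ref{lem:round-sub}\\
$\rho$ & $6\,\dg(H)\,k$ & Lemma~\ref{lem:round-dg}\\
$\rho^*$ & $(4+4\ln(2\alpha(H)))\,k$ & Lemma~\ref{lem:round-alpha}\\
$\rho^*$ & $C\,\lad(H)\,k\log(2k)$ & Lemma~\ref{lem:round-ladder}
\end{tabular}
\end{center}
Lemma~\ref{lem:recursion} gives $\tau_\beta(H)\in O(w)$ in each case. The first
row yields (a) because $\tau_b\le\tau_{b^\circ}$. The next two rows yield (b) and
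(c). The last row yields Theorem~\ref{thm:ladder}, since
$\log(2k)\in O(\log(2a))$.
\end{proof}

For part (d) we apply Theorem~\ref{thm:layout} to a hypergraph of degree $2$ that
encodes the line graph. This takes the place of the flow argument
in~\cite{Cuts}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $M$ be the line graph of $H$ and put $a:=\grr(H)\subw(H)$. If $\omega$ is the
indicator of a single edge $ee'$ of $M$, then $q_\omega(\{e\})=1$, whereas
$b(\partial\{e\})\le1$ for every admissible $b$. So $\grr(H)\ge1$ and $a\ge1$.

Let $H'$ have the disjoint union of $E$ and $E(M)$ as its vertex set. For each
$e\in E$ it has one edge, consisting of $e$ and the edges of $M$ at $e$. We
identify the edges of $H'$ with those of $H$. Then $\dg(H')\le2$, and
$\partial_{H'}F$ is the set of edges of $M$ between $F$ and $E\setminus F$.

Let $\mu$ be a fractional independent set of $H'$ and let $\omega$ be its
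restriction to $E(M)$. Then $\mu\circ\partial_{H'}=q_\omega$ and $\omega$ has
load at most $1$, so $\gamma_H(q_\omega)\le\grr(H)$. If
$q_\omega\le t\cdot(b\circ\partial_H)$ with $b$ admissible, then
$\disp(q_\omega)\le t\cdot\subw(H)$ by Proposition~\ref{prop:lift}. It follows
that $\adwlift(H')\le a$.

By Theorem~\ref{thm:layout} and Lemma~\ref{lem:round-dg} for $H'$, every spread
distribution has a $c_0$-balanced cut $F$ and a set $Z\subseteq E$ with
$|Z|\le12C_0L(a)$ that contains an endpoint of each edge of $M$ across the cut. A
vertex of $\partial_HF$ lies in some $e\in F$ and some $e'\notin F$, and one of
these belongs to $Z$. Thus $Z$ covers $\partial_HF$ in $H$, and
Lemma~\ref{lem:recursion} gives $\ghw(H)\in O(L(a))$. If $a\le\ghw(H)$, this
implies $\ghw(H)\in O(a\sqrt{\log(2\,\ghw(H))})$. If $a>\ghw(H)$, the same
conclusion is trivial.
\end{proof}

\section{Matching Examples from the Cube}
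\label{sec:cubes}

The cube is a familiar example of the gap between vertex expansion and
reweighted edge expansion (see~\cite{KLT} for this topic). Its balanced vertex
separators have size $\Omega(2^n/\sqrt n)$, but under any edge weighting of load
$1$ some coordinate cut has weight $O(2^n/n)$. We show that the second property
persists for all admissible submodular functions, and that it fails for them once
the edges of the cube are subdivided.

Suppose that each vertex of a hypergraph $H$ is assigned to an edge of $Q_n$. For
$z\in\{0,1\}^n$ let $Z_z$ be the set of vertices assigned to cube edges at $z$.
We say that $H$ \emph{lies over $Q_n$} if each edge of $H$ is contained in some
$Z_z$. For a subcube $Q$ and a direction $i\in[n]$, let $M_i(Q)$ be the set of
vertices assigned to edges of $Q$ in direction $i$. It is empty if coordinate $i$
is fixed in $Q$.

\begin{lemma}\label{lem:cube-upper}
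Let $H$ lie over $Q_n$ and let $b$ be admissible. Suppose that
$\sum_ib(M_i(Q))\le\lambda\,2^{\dim Q}$ for every subcube $Q$. Then
$\tau_b(H)\le3\lambda\,2^n/n$.
\end{lemma}

\begin{proof}
Starting from $Q_n$, split each subcube $Q$ of dimension $m\ge1$ along a free
direction $i$ with $b(M_i(Q))\le\lambda2^m/m$, and put $M(Q):=M_i(Q)$. This gives
a binary tree whose leaves are the points of the cube. Let the bag of a node be
the union of the sets $M(Q)$ on its path from the root, including the node
itself. Each cube edge is split at exactly one node. So each vertex of $H$ occurs
in the bags of one subtree, and the bag of the leaf $z$ contains $Z_z$. Hence
this is a tree decomposition. By subadditivity, each bag has value at most
$\lambda\sum_{m=1}^n2^m/m\le3\lambda2^n/n$. The last inequality is checked
directly for $n\le3$ and follows by induction for $n\ge4$.
\end{proof}

The lower bounds use two standard observations.

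\begin{lemma}\label{lem:bag}
If $\pi$ is spread, then every tree decomposition has a bag containing
$\partial F$ for some $\frac13$-balanced cut $F$.
\end{lemma}

\begin{proof}
Assign each edge to a node whose bag contains it. Choose a node $u$ such that
each component of $T-u$ receives mass at most $1/2$. Group the edges by
component, and let each edge assigned to $u$ form its own group. Every group has
mass at most $1/2$, so some union $F$ of groups has mass in $[\frac13,\frac23]$.
A vertex that lies in edges of two different groups belongs to $B(u)$.
\end{proof}

\begin{lemma}\label{lem:cube-lower}
Let $A\subseteq\{0,1\}^n$ with $1/3\le|A|/2^n\le2/3$. If $U$ contains an endpoint
of every cube edge leaving $A$, then $|U|\ge c_22^n/\sqrt n$.
\end{lemma}

\begin{proof}
We may assume $|U|\le2^n/6$. All neighbours of $A\setminus U$ outside that set
lie in $U$, so Proposition~\ref{prop:harper} applied to $A\setminus U$ gives the
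bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(a)]
The hypergraph $H_{n,p}$ has an edge $e_{z,j}$ for each $z\in\{0,1\}^n$ and
$j\in[2p-1]$. For each cube edge $zz'$ and each choice of $p$-element sets
$P,P'\subseteq[2p-1]$ for its two ends, it has one vertex. This vertex is
assigned to $zz'$ and lies in exactly the edges $e_{z,j}$ with $j\in P$ and
$e_{z',j}$ with $j\in P'$. So $H_{n,p}$ has degree $2p$ and lies over $Q_n$. For
$p=1$ it is the dual of the cube.

Let $b$ be admissible. Giving weight $1/p$ to each $e_{z,j}$ shows that
$b(Z_z)\le\rho^*(Z_z)\le2$. For a subcube $Q$ put $Z_Q:=\bigcup_{z\in Q}Z_z$. We
prove by induction on $\dim Q$ that
\begin{equation}\label{eq:cube}
b(Z_Q)+\sum_ib(M_i(Q))\le2\cdot2^{\dim Q}.
\end{equation}
For dimension $0$ this is the bound on $b(Z_z)$. Otherwise split $Q$ along a free
direction $l$ into $Q'$ and $Q''$. Then $Z_{Q'}\cup Z_{Q''}=Z_Q$ and
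$Z_{Q'}\cap Z_{Q''}=M_l(Q)$. Submodularity gives
\[
b(Z_Q)+b(M_l(Q))\le b(Z_{Q'})+b(Z_{Q''}).
\]
For $i\neq l$, subadditivity gives $b(M_i(Q))\le b(M_i(Q'))+b(M_i(Q''))$. Adding
these inequalities proves \eqref{eq:cube}. By Lemma~\ref{lem:cube-upper},
$\subw(H_{n,p})\le6\cdot2^n/n$.

Now take any tree decomposition of $H_{n,p}$. Any two $p$-element subsets of
$[2p-1]$ intersect, so the vertices of $Z_z$ are pairwise neighbours. By the
Helly property of subtrees, $Z_z$ lies in a bag. The decomposition is thus also
one of the hypergraph with edges $Z_z$. By Lemma~\ref{lem:bag} for the uniform
distribution, there is $A\subseteq\{0,1\}^n$ with $1/3\le|A|/2^n\le2/3$ such that
one bag contains all vertices assigned to cube edges leaving $A$.

Consider a set of edges of $H_{n,p}$ covering this bag. Let $U$ be the set of $z$
for which it uses at least $p$ of the edges $e_{z,j}$. If a cube edge leaving $A$
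had no endpoint in $U$, then there would be $p$ unused indices at each end, and
the corresponding vertex would be uncovered. By Lemma~\ref{lem:cube-lower}, the
cover has at least $p|U|\ge c_2\,p\,2^n/\sqrt n$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(b)]
Write $z^i$ for $z$ with coordinate $i$ flipped. The hypergraph $G_n$ has the
vertices $(z,i)\in\{0,1\}^n\times[n]$, and $(z,i)$ is assigned to the cube edge
$zz^i$. Its edges are the \emph{stars} $s_z:=\{z\}\times[n]$ and the \emph{links}
$\{(z,i),(z^i,i)\}$. It has degree $2$ and lies over $Q_n$.

For a subcube $Q$, the sets $M_i(Q)$ are disjoint subsets of
$\bigcup_{z\in Q}s_z$. So every fractional independent set $\mu$ satisfies
$\sum_i\mu(M_i(Q))\le2^{\dim Q}$. Lemma~\ref{lem:cube-upper} gives
$\adw(G_n)\le3\cdot2^n/n$.

Let $b(X)$ be half the number of stars that meet $X$. This is a coverage function
with value $1/2$ on stars and $1$ on links, so it is admissible. Given a tree
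decomposition, apply Lemma~\ref{lem:bag} to the uniform distribution on the stars
to obtain a cut $F$. Put $A:=\{z\mid s_z\in F\}$ and
$U:=\{z\mid s_z\cap\partial F\neq\emptyset\}$. If $z\in A$ and $z^i\notin A$,
then the cut separates their link from $s_z$ or from $s_{z^i}$. So $z$ or $z^i$
lies in $U$. By Lemma~\ref{lem:cube-lower}, the bag containing $\partial F$ has
value at least $|U|/2\ge c_22^n/(2\sqrt n)$.
\end{proof}

\section{Complexity Consequences}
\label{sec:consequences}

For a class $\cH$ of hypergraphs, $\mathsf{BCQ}(\cH)$ is the problem of deciding
whether a given CQ with hypergraph in $\cH$ has an answer over a given database.
We write $\mathsf{p\text{-}BCQ}(\cH)$ when the query is the parameter. Marx
proved the second statement below under the Exponential Time
Hypothesis~\cite{Marx13}. The version given here is~\cite[Theorem~1.4]{Sparse}.

\begin{proposition}[\cite{GLS,AGG,Marx13,Sparse}]\label{prop:complexity}
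If $\cH$ has bounded $\ghw$, then $\mathsf{BCQ}(\cH)\in\mathsf{PTIME}$. If $\cH$
is recursively enumerable and $\mathsf{FPT}\neq\mathsf W[1]$, then
$\mathsf{p\text{-}BCQ}(\cH)\in\mathsf{FPT}$ if and only if $\cH$ has bounded
$\subw$.
\end{proposition}

\begin{theorem}\label{thm:complexity}
Let $\cH$ be a recursively enumerable class of hypergraphs on which $\lad$ is
bounded. Assuming $\mathsf{FPT}\neq\mathsf W[1]$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cH$ has bounded $\ghw$.
\item $\cH$ has bounded $\fhw$.
\item $\cH$ has bounded $\subw$.
\item $\mathsf{p\text{-}BCQ}(\cH)\in\mathsf{FPT}$.
\item $\mathsf{BCQ}(\cH)\in\mathsf{PTIME}$.
\end{enumerate}
The equivalence of (i)--(iii) is unconditional.
\end{theorem}

\begin{proof}
The chain of widths gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and
Theorem~\ref{thm:ladder} gives (iii)$\Rightarrow$(ii). For (ii)$\Rightarrow$(i)
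we argue as in~\cite{GLPR}. If the set system $\{\Inc(v)\mid v\in V\}$ shatters
edges $e_1,\dots,e_r$, then vertices with traces $\{e_i,\dots,e_r\}$ form a
ladder with them. So its VC-dimension is at most $h:=\lad(H)$. Let $y$ be an
optimal fractional cover of a nonempty set $S$, and put $k:=|y|$. Each $\Inc(v)$
with $v\in S$ has probability at least $1/k$ under $y/k$. By the
$\varepsilon$-net theorem~\cite{HW}, some $O(hk\log(2hk))$ edges meet all these
sets, and hence cover $S$. Applying this to every bag gives (i).

Finally, Proposition~\ref{prop:complexity} gives (i)$\Rightarrow$(v) and
(iv)$\Rightarrow$(iii), and (v)$\Rightarrow$(iv) is immediate.
\end{proof}

\section{Conclusion \& Outlook}
\label{sec:conclusion}

\subsection{Conclusion}
On hypergraphs of bounded incidence degeneracy, the whole chain from $\adw$ to
$\ghw$ spans a factor of $O(\sqrt{\log\adw})$. Already in degree $2$, this factor
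can occur in full between $\adw$ and $\subw$, or in full between $\subw$ and
$\ghw$. The first gap is never larger, whatever the hypergraph. The gap between
$\subw$ and $\fhw$ can be more than polylogarithmic only in the presence of long
ladders.

\subsection{Directions for Future Research}

\paragraph{The Exponent for Ladder-Free Hypergraphs}
For bounded $\lad$, Theorems~\ref{thm:tight} and~\ref{thm:ladder} place the worst
ratio $\fhw/\adw$ between $\log^{1/2}\adw$ and $\log^{3/2}\adw$. Our proof
multiplies the losses of Theorem~\ref{thm:layout} and
Lemma~\ref{lem:round-ladder}, and we do not know whether one hypergraph can incur
both. The same question applies to the two factors in Theorem~\ref{thm:main}(c).

\paragraph{Queries with Long Ladders}
Assuming $\mathsf{FPT}\neq\mathsf W[1]$, a recursively enumerable class on which
CQ evaluation is fixed-parameter tractable but not in polynomial time must
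contain arbitrarily long ladders. Ladders alone do not cause hardness, since they
occur in acyclic queries. Those found in Lemma~\ref{lem:round-ladder} also follow
nested scales of a layout, and this additional structure may be useful for lower
bounds.

\appendix

\section{Deferred Proofs for Section~\ref{sec:rounding}}
\label{app:rounding}

Both statements are due, in the language of fractional separators, to Korchemna
et al.~\cite{KLSSX}. In both proofs, $x:E\to\rpos$ satisfies $\hat x\ge\osc_f$
and $|x|=\cost(f)$.

\begin{proof}[Proof of Lemma~\ref{lem:round-dg}]
Let $\Delta:=\dg(H)$, and orient the incidence graph so that all out-degrees are
at most $\Delta$. Let $V_1$ be the set of vertices $v$ such that the edges
pointing to $v$ have total $x$-weight at least $\hat x(v)/2$. Each edge points to
at most $\Delta$ vertices, so $\sum_{v\in V_1}\osc_f(v)\le2\Delta|x|$.

A vertex $v\notin V_1$ points to an edge $e$ with $x(e)\ge\hat x(v)/(2\Delta)$.
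If also $v\in\partial F_t$, then $|t-f(e)|\le\osc_f(v)\le2\Delta x(e)$. So we can
cover $\partial F_t$ by taking one edge for each $v\in V_1$ with $t\in I(v)$,
together with all edges $e$ such that $|t-f(e)|\le2\Delta x(e)$. For uniformly
random $t\in[0,1)$, the expected size of this cover is at most
$2\Delta|x|+4\Delta|x|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round-alpha}]
Write $\alpha:=\alpha(H)$, $X:=f^{-1}(0)$ and $Y:=f^{-1}(1)$. Put
$\ell(v):=\osc_f(v)$ if this exceeds $1/(4\alpha)$, and $\ell(v):=0$ otherwise.
Consider sequences $e_0,v_1,e_1,\dots,v_p,e_p$ with $e_0\in X$ and
$v_i\in e_{i-1}\cap e_i$. Let $D(e)\in[0,\infty]$ be the least value of
$\sum_i\ell(v_i)$ over such sequences ending in $e$.

Let $e\in Y$ with $D(e)<\infty$, and take an optimal sequence with $p$ minimal.
No edge contains both $v_i$ and $v_j$ with $j\ge i+2$, so $p\le2\alpha$. Since
$\sum_i\osc_f(v_i)\ge1$, we get $D(e)\ge1-p/(4\alpha)\ge1/2$. Thus the layout
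$g:=\min\{1,2D\}$ is $0$ on $X$ and $1$ on $Y$, and it satisfies
$\osc_g\le2\ell$.

Let $F_t$ be a threshold cut of $g$ and let $v\in\partial F_t$. Then
$\ell(v)>0$, so $\hat x(v)>1/(4\alpha)$. Also $|g(e)-t|\le2\hat x(v)$ for all
$e\in\Inc(v)$. Therefore
\[
y_t(e):=\frac{x(e)}{\max\{1/(4\alpha),\ |g(e)-t|/2\}}
\]
satisfies $y_t(e)\ge x(e)/\hat x(v)$ for $e\in\Inc(v)$. So $y_t$ is a fractional
cover of $\partial F_t$. Finally,
\[
\int_0^1|y_t|\,dt\le2|x|\left(\int_0^{1/(2\alpha)}4\alpha\,du
+\int_{1/(2\alpha)}^1\frac2u\,du\right)=(4+4\ln(2\alpha))\,|x| ,
\]
so some threshold cut of $g$ has the required cost.
\end{proof}

\end{document}
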